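\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{\bfseries A short proof of the Li--Zhou theorem on the difference
between connected domination number and domination number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $M(n,k)$ for the largest amount by which the connected domination
number can exceed the domination number in a connected graph with $n$
vertices and minimum degree at least $k$. Answering a question of Alon,
Li and Zhou determined $M(n,k)$ asymptotically as $k\to\infty$, uniformly
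in $n$. We give a short, self-contained proof of their theorem, which also
yields an explicit error term. Put $\nu=\frac{n}{k+1}$,
$L=\log\log(k+1)$ and $\lambda=\log\frac{\nu}{\nu-1}$. For all large $k$
and all $n>k+1$, we show that
\[
\frac{L-8\log L}{\lambda}-2\le M(n,k)\le\frac{L}{\lambda}+4\nu .
\]

\smallskip
\noindent\textbf{Keywords:} connected domination, domination, minimum
degree, covering design

\noindent\textbf{2020 Mathematics Subject Classification:} 05C69, 05C35, 05D40
\end{abstract}

\section{Introduction}

We consider finite simple graphs and use natural logarithms. We write
$\delta(G)$ for the minimum degree of a graph $G$, $G[S]$ for the subgraph
induced by $S\subseteq V(G)$, and $[m]$ for $\{1,\ldots,m\}$. The closed
neighborhood of a vertex consists of the vertex and its neighbors.

A set $S\subseteq V(G)$ is \emph{dominating} if it meets every closed
neighborhood, and \emph{connected} if $G[S]$ is connected. For connected
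$G$, the least sizes of a dominating set and of a connected dominating set
are denoted by $\gamma(G)$ and $\gamma_c(G)$. The second parameter goes
back to Sampathkumar and Walikar~\cite{SaWa}; bounds for it in terms of the
minimum degree can be found in \cite{CWY,Alon}. For $n>k\ge2$, put
\[
M(n,k)=\max\{\gamma_c(G)-\gamma(G):
G\text{ is connected},\ |V(G)|=n,\ \delta(G)\ge k\}.
\]

\begin{theorem}[Alon \cite{Alon}]
If $n>k\ge2$, then
\[
2\left\lfloor\frac{n}{k+1}\right\rfloor-O(1)\le M(n,k)
<\frac{n}{k+1}\bigl(\log\lceil\log(k+1)\rceil+3\bigr).
\]
\end{theorem}

These bounds are a factor of order $\log\log k$ apart, which led to the
following question.

\begin{problem}[Alon \cite{Alon}]\label{prob}
How large is $M(n,k)$ when $k\ge3$? In particular, is it of order
$\frac{n}{k+1}$?
\end{problem}

Clearly $M(n,k)\ge0$, with equality for $n=k+1$, where only the complete
graph is admissible. For $n>k+1$ we use throughout the notation
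\[
\nu=\frac{n}{k+1},\qquad L=\log\log(k+1),\qquad
\lambda=\log\frac{\nu}{\nu-1},\qquad \Phi(\nu)=\frac1{\nu\lambda}.
\]
Applying $\log(1+t)<t$ with $t=-\frac1\nu$ and with $t=\frac1{\nu-1}$, we get
\begin{equation}\label{eq:lambda}
e^{-\lambda}=1-\frac1\nu
\qquad\text{and}\qquad
\nu-1<\frac1\lambda<\nu .
\end{equation}
Li and Zhou recently settled Problem~\ref{prob} asymptotically.

\begin{theorem}[Li and Zhou {\cite[Theorem 1.4]{LZ}}]\label{thm:LZ}
Given $\eta>0$, there is a $K$ such that
\[
\left|\frac{M(n,k)}{\nu L}-\Phi(\nu)\right|<\eta
\qquad\text{whenever }k\ge K\text{ and }n>k+1.
\]
\end{theorem}

We obtain Theorem~\ref{thm:LZ} by a short proof of a more precise statement.

\begin{theorem}\label{thm:main}
If $L\ge30$ and $n>k+1$, then
\[
\frac{L-8\log L}{\lambda}-2\le M(n,k)\le\frac{L}{\lambda}+4\nu .
\]
\end{theorem}

\begin{corollary}\label{cor}
If $k\to\infty$ and $L/\lambda\to\infty$, then $M(n,k)\sim L/\lambda$.
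\end{corollary}

The corollary allows $\nu\to1$, where Theorem~\ref{thm:LZ} says only that
$M(n,k)=o(L)$. For example, $\nu-1\sim1/L$ gives $M(n,k)\sim L/\log L$.

Our upper bound uses Alon's method of merging components~\cite{Alon}, with
the recurrence of Li and Zhou~\cite[Section 2]{LZ}. We merely stop the
merging earlier, so that one estimate serves for all $\nu$.

For the lower bound we keep the overall design of \cite{LZ}, in which small
satellite cliques are attached to a large clique according to a blown-up
random set system. The simplification comes from two changes. First,
$M(n,k)$ is superadditive in $n$, so a construction is needed only for
$\nu\le3L$. Second, the random attachment graphs of \cite{LZ} are replaced
by an explicit rule: a satellite has one vertex for each $d$-element subset
of its member of the set system. This forces every small dominating set to
meet \emph{every} satellite. As a result, the proof needs no Chernoff
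bounds, no control of degrees in the set system, no double counting of
missed satellites and no hierarchy of constants. Randomness enters the
construction only through one standard union bound.

\section{Proof of the upper bound in Theorem \ref{thm:main}}

Let $G$ be a connected graph on $n>k+1$ vertices with $\delta(G)\ge k$.
Both parts of the next lemma are classical (see \cite{Lovasz,AS} for (i) and
\cite{DM} for the argument in (ii)). We recall the proofs for completeness.

\begin{lemma}\label{lem:classical}
\textup{(i)} $\gamma(G)\le\nu+\nu\log(k+1)$.

\textup{(ii)} If $S$ is dominating and $G[S]$ has $c$ components, then
$\gamma_c(G)\le|S|+2(c-1)$.
\end{lemma}

\begin{proof}
(i) Select each vertex independently with probability
$p=\frac{\log(k+1)}{k+1}$, and then add all undominated vertices. The
expected size of the result is at most
$np+ne^{-p(k+1)}=\nu\log(k+1)+\nu$.

(ii) If $c\ge2$, take a shortest path $v_0v_1\cdots v_\ell$ between two
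different components of $G[S]$. Then $\ell\le3$. Otherwise a vertex of $S$
in the closed neighborhood of $v_2$ would be at distance less than $\ell$
from both $v_0$ and $v_\ell$, and it lies in a different component from one
of them. So adding at most two vertices reduces the number of components,
and we repeat.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Suppose that $S$ is dominating and $G[S]$ has $c$ components, and pick a
vertex in each component. The closed neighborhoods of these vertices have
total size at least $c(k+1)=cn/\nu$, so some vertex $w$ lies in at least
$c/\nu$ of them. The corresponding components all lie in one component of
$G[S\cup\{w\}]$. Hence this graph has $c'\le c-c/\nu+1$ components, that is,
\[
c'-\nu\le e^{-\lambda}(c-\nu).
\]
Start from a minimum dominating set, for which
$c-\nu\le\nu\log(k+1)=\nu e^L$ by Lemma~\ref{lem:classical}(i), and perform
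this step $\lceil L/\lambda\rceil$ times. At most $2\nu$ components remain.
Lemma~\ref{lem:classical}(ii) now gives
\[
\gamma_c(G)-\gamma(G)\le\lceil L/\lambda\rceil+4\nu-2
\le\frac L\lambda+4\nu.\qedhere
\]
\end{proof}

\section{Two ingredients}

The first ingredient is the usual random bound for covering designs
(see \cite{ES,GJ}), stated for the complements of the blocks.

\begin{lemma}\label{lem:cover}
Let $m,b,h,N$ be positive integers such that $b+h<m$ and
\[
N\left(1-\frac{b+h}{m}\right)^h>h\log m .
\]
Then there are $b$-element sets $B_1,\ldots,B_N\subseteq[m]$, not
necessarily distinct, such that every subset of $[m]$ of size at most $h$
is disjoint from some $B_j$.
\end{lemma}

\begin{proof}
It is enough to treat subsets of size exactly $h$. Choose the $B_j$
uniformly and independently. A given $h$-element set is disjoint from $B_j$
with probability
\[
q=\prod_{i=0}^{h-1}\frac{m-b-i}{m-i}\ge\left(1-\frac{b+h}{m}\right)^h .
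\]
So the probability that some $h$-element set meets every $B_j$ is at most
$m^he^{-Nq}<1$.
\end{proof}

The second ingredient is superadditivity.

\begin{lemma}\label{lem:super}
If $n_1,n_2>k\ge2$, then $M(n_1+n_2,k)\ge M(n_1,k)+M(n_2,k)$.
\end{lemma}

\begin{proof}
Take disjoint graphs $G_1,G_2$ attaining $M(n_1,k)$ and $M(n_2,k)$, and form
$G$ by adding one edge $v_1v_2$ with $v_i\in V(G_i)$. Then $G$ is connected,
$\delta(G)\ge k$ and $\gamma(G)\le\gamma(G_1)+\gamma(G_2)$.

Let $S$ be a connected dominating set of $G$. It meets each $G_i$, since it
dominates the vertices of $G_i-v_i$. As $v_1v_2$ is a bridge, $S$ contains
$v_1$ and $v_2$, and $S\cap V(G_i)$ is a connected dominating set of $G_i$.
Thus $\gamma_c(G)\ge\gamma_c(G_1)+\gamma_c(G_2)$.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{thm:main}}

Assume that $L\ge30$, and note that $L>8\log L$. In
Subsections~\ref{sub:par}--\ref{sub:est} we prove the following.

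\begin{proposition}\label{prop:small}
If $1<\nu\le3L$, then $M(n,k)\ge\dfrac{L-7\log L}{\lambda}-2$.
\end{proposition}

\subsection{Parameters}\label{sub:par}

Put
\[
h=\left\lfloor\frac{L-7\log L}{\lambda}\right\rfloor-1 .
\]
It suffices to show that $M(n,k)\ge h$, so we may assume that $h\ge1$. Put
\[
m=\lfloor\log(k+1)\rfloor,\qquad
N=\lceil L^4e^{\lambda h}\rceil,\qquad
d=\left\lceil\frac m\nu\right\rceil+1,\qquad
b=d+N+h .
\]
We check the hypotheses of Lemma~\ref{lem:cover}. By \eqref{eq:lambda} we
have $h<\nu L\le3L^2$, and the choice of $h$ gives
$e^{\lambda(h+1)}\le e^L/L^7\le2m/L^7$. Hence
\[
2h+2\le L^4\le N\le2L^4e^{\lambda h}\le\frac{4e^{-\lambda}m}{L^3}.
\]
It follows that $b+h\le\frac m\nu+2+N+2h\le\frac m\nu+2N$, and so
\[
1-\frac{b+h}{m}\ge e^{-\lambda}-\frac{2N}{m}
\ge e^{-\lambda}\left(1-\frac8{L^3}\right)>0 .
\]
In particular, $d$ and $N$ are less than $m$. By Bernoulli's inequality,
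\[
N\left(1-\frac{b+h}{m}\right)^h\ge L^4\left(1-\frac{8h}{L^3}\right)
\ge L^4-24L^3>3L^3>h\log m .
\]
Fix sets $B_1,\ldots,B_N$ as in Lemma~\ref{lem:cover}.

\subsection{Building the graph}

For each $j\in[N]$, take a clique
\[
C_j=\{v_{j,T}:T\subseteq B_j,\ |T|=d\}.
\]
These $N$ disjoint satellites use at most $m2^m$ vertices. Since $m\ge20$,
we have
\begin{equation}\label{eq:room}
n>e^m\ge m^2(2^m+1).
\end{equation}
Let the rest of the $n$ vertices form a clique $A$, and split $A$ as evenly
as possible into parts $A_1,\ldots,A_m$. Finally,
\[
\text{join each vertex }v_{j,T}\text{ to all of }\bigcup_{i\in T}A_i .
\]
There are no other edges. Call this graph $G$.

\begin{lemma}\label{lem:admissible}
The graph $G$ is connected, $\delta(G)\ge k$ and $\gamma(G)\le N+1$.
\end{lemma}

\begin{proof}
Every part has at least $\frac nm-2^m-1$ vertices. Since
$\frac m\nu+1\le d\le m$, inequality \eqref{eq:room} shows that any $d$
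parts together have at least
\[
\frac{dn}{m}-d(2^m+1)\ge\frac n\nu+\frac nm-m(2^m+1)\ge k+1
\]
vertices. So the clique $A$ has at least $k+1$ vertices, and every other
vertex has at least $k+1$ neighbors in $A$. This gives the first two
claims. The third holds because the $N+1$ cliques $A,C_1,\ldots,C_N$ cover
$V(G)$.
\end{proof}

\subsection{Estimating the connected domination number}\label{sub:est}

\begin{lemma}\label{lem:key}
We have $\gamma_c(G)\ge N+h+1$.
\end{lemma}

\begin{proof}
Let $S$ be a dominating set with $|S|\le N+h$. We show that $G[S]$ is
disconnected. Put
\[
I=\{i\in[m]:S\cap A_i\ne\emptyset\}.
\]
Since $|I|\le N+h=b-d$, each $B_j$ has a $d$-element subset $T$ disjoint
from $I$. The closed neighborhood of $v_{j,T}$ is
$C_j\cup\bigcup_{i\in T}A_i$, and $S$ can meet it only in $C_j$. Thus $S$
meets all $N$ satellites.

Consequently $|I|\le|S\cap A|\le h$, so $I$ is disjoint from some $B_j$.
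For this $j$, no edge joins $S\cap C_j$ to $S\setminus C_j$. Both sets are
nonempty, because $S$ meets every satellite and $N\ge2$.
\end{proof}

Lemmas~\ref{lem:admissible} and~\ref{lem:key} give $M(n,k)\ge h$, which
proves Proposition~\ref{prop:small}.

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}

\begin{proof}
For $\nu\le3L$ the bound follows from Proposition~\ref{prop:small}. Since
$\nu>1/\lambda$, it remains to prove that
\begin{equation}\label{eq:linear}
M(n,k)\ge\nu(L-8\log L)\qquad\text{whenever }\nu\ge L .
\end{equation}
We fix $k$ and use induction on $n$. If $L\le\nu\le3L$, then
Proposition~\ref{prop:small} and \eqref{eq:lambda} give
\[
M(n,k)\ge(\nu-1)(L-7\log L)-2\ge\nu(L-7\log L)-L\ge\nu(L-8\log L).
\]
If $\nu>3L$, then $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ both exceed
$L(k+1)$, so \eqref{eq:linear} holds for both. Its right-hand side is
proportional to $n$, and therefore Lemma~\ref{lem:super} gives
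\eqref{eq:linear} for $n$.
\end{proof}

\section{Proofs of Theorem \ref{thm:LZ} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:LZ}]
Let $L\ge30$ and divide the inequalities of Theorem~\ref{thm:main} by
$\nu L$. As $\nu>1$ and $0<\Phi(\nu)=\frac1{\nu\lambda}<1$, we obtain
\[
-\frac{8\log L+2}{L}\le\frac{M(n,k)}{\nu L}-\Phi(\nu)\le\frac4L .
\]
Both bounds are independent of $n$ and tend to $0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem~\ref{thm:main} and the inequality $\nu<1+1/\lambda$ from
\eqref{eq:lambda}, for large $k$ we have
\[
1-\frac{8\log L+2\lambda}{L}\le\frac{M(n,k)}{L/\lambda}
\le1+\frac{4+4\lambda}{L}.
\]
Both bounds tend to $1$, since $L\to\infty$ and $\lambda/L\to0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Alon}
N. Alon, Spanning trees with few non-leaves,
Israel J. Math. 256 (2023) 9--20.

\bibitem{AS}
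N. Alon, J.H. Spencer, The Probabilistic Method, 4th ed., Wiley, 2016.

\bibitem{CWY}
Y. Caro, D.B. West, R. Yuster, Connected domination and spanning trees with
many leaves, SIAM J. Discrete Math. 13 (2000) 202--211.

\bibitem{DM}
P. Duchet, H. Meyniel, On Hadwiger's number and the stability number,
Ann. Discrete Math. 13 (1982) 71--73.

\bibitem{ES}
P. Erd\H{o}s, J. Spencer, Probabilistic Methods in Combinatorics,
Academic Press, 1974.

\bibitem{GJ}
A.P. Godbole, S. Janson, Random covering designs,
J. Combin. Theory Ser. A 75 (1996) 85--98.

\bibitem{LZ}
C. Li, B. Zhou, On Alon's problem concerning the difference between
connected domination number and domination number, arXiv:2609.29623 (2026).

\bibitem{Lovasz}
L. Lov\'asz, On the ratio of optimal integral and fractional covers,
Discrete Math. 13 (1975) 383--390.

\bibitem{SaWa}
E. Sampathkumar, H.B. Walikar, The connected domination number of a graph,
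J. Math. Phys. Sci. 13 (1979) 607--613.

\end{thebibliography}

\end{document}
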